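# The Lichtenbaum–Hartshorne theorem for a pair of ideals in degree dim R/J

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takahashi, Yoshino and Yoshizawa proved that $H^i_{I,J}(R)=0$ for $i>\dim R/J$, and gave a criterion for vanishing in degree $\dim R$. For unramified regular local rings we give a necessary and sufficient condition for vanishing in degree $\dim R/J$. It follows from a bound of Faltings type, with $\dim M/JM$ in place of $\dim M$, which applies to all complete local rings. We also prove Faltings' original bound for ramified regular local rings, and we determine the last nonvanishing degree exactly when $J$ contains enough variables.

## 1. Introduction

Let $I,J$ be proper ideals of a Noetherian local ring $(R,\mathfrak m)$ of dimension $d$. Following [TYY], $H^i_{I,J}$ denotes local cohomology with support in
$$W(I,J)=\{\mathfrak p\in\operatorname{Spec}R : I\subseteq\sqrt{\mathfrak p+J}\}.$$
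We call a regular local ring *unramified* if it contains a field, or if it has residue characteristic $p$ and $p\notin\mathfrak m^2$.

### Known results

For a finitely generated module $M$, the main vanishing theorems of [TYY] are the following.

* The least $i$ with $H^i_{I,J}(M)\ne0$ is $\inf\{\operatorname{depth}M_{\mathfrak p}:\mathfrak p\in W(I,J)\}$ (Theorem 4.1).
* $H^i_{I,J}(M)=0$ for $i>\dim M/JM$. This bound is attained if $I+J$ is $\mathfrak m$-primary (Theorems 4.3 and 4.5).
* $H^d_{I,J}(R)=0$ if and only if $\dim \hat R/(I\hat R+\mathfrak p)>0$ for every prime $\mathfrak p\supseteq J\hat R$ with $\dim\hat R/\mathfrak p=d$ (Theorem 4.9).

The last statement is the Lichtenbaum–Hartshorne theorem for pairs. It has versions and refinements for modules, complexes and general supports [C, DNT, HD, JN], all in degree $\dim M$. Attached primes in other degrees are studied in [HJA].

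When $\dim R/J<d$, the condition in Theorem 4.9 is empty and the critical degree is $\dim R/J$. To my knowledge, no criterion of this kind was known in that degree, even for power series rings over a field.

For $J=0$ more is known. Let $R$ be regular, and let the minimal primes of $I$ have height at most $b$, where $b\ge1$. Then
$$H^i_I(R)=0\quad\text{for } i>d-\lfloor (d-1)/b\rfloor .\tag{1}$$
This is due to Faltings [F] in equal characteristic, where it is refined in [HL, L2], and to Batavia [B] in unramified mixed characteristic. The bound is sharp [L1, B]. These results do not cover ramified rings. For those, Scheffelin [S] recently proved the second vanishing theorem, which concerns degree $d-1$.

### New results

Put
$$\beta(I,J)=\max\{\operatorname{ht}\mathfrak p:\mathfrak p\text{ is a minimal element of }W(I,J)\}.$$

**Theorem A.** *Let $R$ be an unramified regular local ring, let $I,J$ be proper ideals, and let $r=\dim R/J$. Then*
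$$H^r_{I,J}(R)=0\iff\beta(I,J)<r.$$

For $J=0$ this is the classical Lichtenbaum–Hartshorne theorem for $R$. Completeness is not assumed. This matters because $H^i_{I,J}$ does not commute with completion [TYY, §2]. Theorem A follows from a quantitative statement that allows singular rings.

**Theorem B.** *Let $A$ be a quotient of an unramified regular local ring $R$; every complete local ring is such a quotient. Let $I,J$ be proper ideals of $A$. Let $b\geq1$ be an integer such that $\dim A/\mathfrak p\ge\dim R-b$ for every minimal element $\mathfrak p$ of $W(I,J)$. If $M$ is a finitely generated $A$-module and $s=\dim M/JM\ge1$, then*
$$H^i_{I,J}(M)=0\quad\text{for } i>s-\lfloor (s-1)/b\rfloor .$$

For $A=R$ the hypothesis says $b\ge\beta(I,J)$. Theorem B lowers the bound of [TYY] by $\lfloor (s-1)/b\rfloor$. Its case $J=0$, $M=A=R$ is the Faltings–Batavia bound (1).

We also obtain a second vanishing theorem for pairs. Unlike the classical one, it has no connectedness condition.

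**Corollary.** *Let $R$ be a Henselian unramified regular local ring of dimension $d\ge2$, and let $I,J$ be proper ideals with $J\neq0$. Then $H^{d-1}_{I,J}(R)=0$ if and only if $\sqrt{I+J}=\sqrt{\mathfrak a+J}$ for some ideal $\mathfrak a$ such that every irreducible component of $V(\mathfrak a)$ has dimension at least $2$.*

The remaining two theorems allow ramification.

**Theorem C.** *Let $R$ be any regular local ring. Let $I$ be a proper ideal whose minimal primes have height at most $b$, where $b\ge1$. If $M\neq0$ is finitely generated of dimension $s$, then $H^i_I(M)=0$ for $i>s-\lfloor (s-1)/b\rfloor$. In particular, (1) holds in every regular local ring.*

**Theorem D.** *Let $R=A[[t_1,\dots,t_n]]$, where $A$ is any complete regular local ring. Let $I,J$ be proper ideals with $t_1,\dots,t_n\in J$ and $n\ge\dim R/J$. Then*
$$\max\{i:H^i_{I,J}(R)\ne0\}=\beta(I,J).$$

By [TYY, Theorem 4.1], the first nonvanishing degree is the least height of a minimal element of $W(I,J)$. In the setting of Theorem D, the last is the greatest such height.

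Regularity cannot be dropped from Theorem A (see §7). I do not prove Theorem A for ramified $R$ and arbitrary $J$. For complete ramified regular rings, Theorem B applies with $b=\beta(I,J)+1$.

## 2. Preliminaries

Let $A$ be Noetherian and let $U\subseteq\operatorname{Spec}A$ be closed under specialization. Put
$$H^i_U=\varinjlim_{V(\mathfrak a)\subseteq U}H^i_{\mathfrak a},\qquad \operatorname{cd}U=\sup\{i: H^i_U(N)\neq0\text{ for some $A$-module }N\}.$$
Then $H^i_{I,J}=H^i_{W(I,J)}$ by [TYY, Theorem 3.2]. The functor $H^i_U$ commutes with directed unions in $U$.

Directly from the definition,
$$W(I,J)\cap W(I',J)=W(I+I',J),\qquad W(I',J)\subseteq W(I,J)\ \text{ if } I\subseteq\sqrt{I'+J}.\tag{2}$$

Let $A\to A'$ be finite, with induced map $\pi$ on spectra. Then $H^i_U(N)=H^i_{\pi^{-1}U}(N)$ for $A'$-modules $N$, and
$$\pi^{-1}W(I,J)=W(IA',JA').\tag{3}$$
Indeed, if $\pi(\mathfrak P)=\mathfrak p$, then $V(\mathfrak P+JA')\to V(\mathfrak p+J)$ is onto by going-up.

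If $\mathfrak p$ is minimal in $W(I,J)$, then $H^i_{I,J}(A)_{\mathfrak p}=H^i_{\mathfrak pA_{\mathfrak p}}(A_{\mathfrak p})$, which is nonzero for $i=\operatorname{ht}\mathfrak p$. So for local $A$ and proper $I,J$, using [TYY, Theorem 4.3],
$$H^{\beta(I,J)}_{I,J}(A)\ne0\qquad\text{and}\qquad \beta(I,J)\le\dim A/J.\tag{4}$$

**Lemma 1.** (a) *If $I$ is generated by $n$ elements, then $\operatorname{cd}W(I,J)\le n$.*

(b) *Let $A$ be semilocal, $s\ge1$ and $\dim A/J\le s$. Then $\sqrt{I+J}=\sqrt{(a_1,\dots,a_s)+J}$ for some $a_i\in I$. Hence $\operatorname{cd}W(I,J)\le s$.*

*Proof.* Part (a) follows from the Čech complex of [TYY, Theorem 2.4].

For (b), work modulo $J$. Choose $a_i\in I$ outside the maximal ideals not containing $I$, and outside the minimal primes of $(a_1,\dots,a_{i-1})$ not containing $I$. A prime containing $a_1,\dots,a_s$ but not $I$ would have height at least $s$. It would therefore be maximal, contrary to the choice of $a_1$. ∎

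**Lemma 2.** *Let $A$ be local, and let $A\to A'$ be finite with $\pi$ surjective. Then $\operatorname{cd}U\le\operatorname{cd}\pi^{-1}U$.*

*Proof.* We may assume $U\neq\emptyset$. Let $n=\operatorname{cd}U\le\dim A$. The functor $H^n_U$ is right exact and commutes with sums, so it equals $H\otimes_A-$ for some $H\ne0$. Write ${}^\vee$ for the Matlis dual. The module $(H\otimes A')^\vee=\operatorname{Hom}(A',H^\vee)$ has associated primes $\operatorname{Supp}A'\cap\operatorname{Ass}H^\vee\neq\emptyset$. Thus $H^n_{\pi^{-1}U}(A')\ne0$. ∎

**Lemma 3.** *Let $U_1,\dots,U_n$ be closed under specialization. Suppose that for each $k\geq1$, every intersection of $k$ of them has $\operatorname{cd}\le c+k-1$. Then $\operatorname{cd}(U_1\cup\dots\cup U_n)\le c$.*

*Proof.* Induct on $n$, and put $U=U_1\cup\dots\cup U_{n-1}$. By induction, $\operatorname{cd}U\le c$ and $\operatorname{cd}(U\cap U_n)\le c+1$. Now use the Mayer–Vietoris sequence
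$$H^i_U\oplus H^i_{U_n}\to H^i_{U\cup U_n}\to H^{i+1}_{U\cap U_n}.\qquad∎$$

## 3. Cutting out a prime in a finite extension

For a domain $R$, let $R^+$ be its integral closure in an algebraic closure of its fraction field. If $R$ is normal, then $\operatorname{Aut}_R(R^+)$ acts transitively on the primes above any given prime [M, Theorem 9.3].

**Proposition 4.** *Let $R$ be an unramified regular local ring and $\mathfrak p$ a prime of height $h$. There are $z_1,\dots,z_h\in R^+$ with*
$$\sqrt{(z_1,\dots,z_h)R^+}\cap R=\mathfrak p .$$

The fibre product used in the proof is Quillen's device from his proof of Gersten's conjecture [Q, §7]. A completed form of it appears in [F] and [B]. In mixed characteristic, primes containing $p$ need an additional lemma.

**Lemma 5.** *Let $P=\mathbb Z_{(p)}[y_1,\dots,y_e]$, and let $B\supseteq P/pP$ be a module-finite extension domain. There are a module-finite extension domain $T\supseteq P$ and an element $z\in T$ such that $T/\sqrt{zT}\cong B$ as $P$-algebras.*

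*Proof.* Let $Q=\mathbb Z_{(p)}[x_1,\dots,x_e]$, and make $B$ a $Q$-algebra by $x_i\mapsto y_i$. Let $\Sigma\subset Q$ be the multiplicative set of polynomials whose lexicographically leading coefficient is a unit. Then $Q_\Sigma/pQ_\Sigma=\mathbb F_p(x)$.

Write $L=\operatorname{Frac}B$ as a tower of simple extensions of $\mathbb F_p(x)$, and lift the monic minimal polynomials. This gives a finite free $Q_\Sigma$-algebra $E$ with $E/pE=L$. The ring $E'=E\otimes_QQ_{pQ}$ is local, and its maximal ideal is generated by the nonzerodivisor $p$. So $E'$ is a discrete valuation ring, and $E\subseteq E'$ is a domain.

Lift a finite set of $Q$-algebra generators of $B$ to $v_1,\dots,v_m\in E$. Since $\mathbb F_p[x]$ is normal, the characteristic polynomials of the $v_j$ over $Q_\Sigma$ reduce modulo $p$ to polynomials over $\mathbb F_p[x]$. Their coefficients therefore lie in $Q+pQ_\Sigma$. Taking a common denominator $c\in\Sigma$, we see that they lie in
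$$Q'=Q[z],\qquad z=p/c .$$
Hence $T=Q'[v_1,\dots,v_m]\subseteq E$ is a domain finite over $Q'$. Since $p=cz$, we have $Q'/zQ'=\mathbb F_p[x]$ and $Q'_{zQ'}=Q_{pQ}$.

The map $T\to L$ has image $B$, and its kernel $\mathfrak P$ contains $z$. By the dimension formula, each minimal prime of $zT$ contracts to a height one prime of $Q'$, which must be $zQ'$. Only one prime of $T$ lies over $zQ'$, because the local ring $E'$ is an integral extension of $T\otimes_{Q'}Q'_{zQ'}$. Thus $\sqrt{zT}=\mathfrak P$.

It remains to make $Q'$ finite over $P$, for which we use Nagata's substitution. Choose $N\geq 2$ larger than all exponents in $c$. Put $n_i=N^{e+1-i}$, and define $P\to Q'$ by $y_i\mapsto x_i-z^{n_i}$. The relation
$$z\,c(y_1+z^{n_1},\dots,y_e+z^{n_e})=p$$
has unit leading coefficient in $z$, because $c\in\Sigma$. So $Q'$, and hence $T$, is finite over $P$. The map $P\to T$ is injective by comparison of transcendence degrees. Finally, $y_i\equiv x_i \pmod z$, so the isomorphism $T/\mathfrak P\cong B$ is $P$-linear. ∎

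*Proof of Proposition 4.* Since $R$ is factorial, we may assume $h\ge2$. Let $\Lambda$ be the prime field of $R$ if $R$ contains a field, and $\mathbb Z_{(p)}$ otherwise. Put $\varpi=0$ or $\varpi=p$ accordingly.

**Step 1.** *Suppose $R=A_{\mathfrak n}$, where $A$ is smooth over $\Lambda$ and $\mathfrak n\ni\varpi$ is maximal.*

Put $n=\dim R/\varpi R$ and $e=\dim R/(\mathfrak p+\varpi R)$. Let $\Lambda_0$ be the image of $\Lambda$ in $R/\mathfrak p$. There are two cases:

* (i) $\Lambda_0=\Lambda$, and $h=n-e$.
* (ii) $\Lambda=\mathbb Z_{(p)}$, $\Lambda_0=\mathbb F_p$, and $h=n-e+1$.

In both cases $n-e\ge1$.

*A finite model.* We claim that $R/\mathfrak p$ is a localization of a subring $B$ that is finite over a polynomial subring $\Lambda_0[u_1,\dots,u_e]$. If $\Lambda_0$ is a field, this is Noether normalization.

Otherwise, take a projective closure $\bar V$ of $\operatorname{Spec}A/(\mathfrak p\cap A)$ over $\Lambda$. It is integral and flat, with fibres of dimension $e$. By graded prime avoidance, there are forms $F_0,\dots,F_e$ of equal positive degree, with no common zero on the closed fibre and with $F_0(\mathfrak n)\ne0$. They define a finite surjection $\bar V\to\mathbb P^e_\Lambda$. Let $\operatorname{Spec}B$ be the locus $F_0\ne0$. This proves the claim.

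The residue field of $R$ is finite over its prime field. After replacing each $u_i$ by a monic polynomial in $u_i$, we may therefore lift it to an element $u_i\in\mathfrak m$.

*A smooth projection.* Choose $w_1,\dots,w_e\in\mathfrak m$ that are linearly independent in
$$\mathfrak m/(\mathfrak m^2+\varpi R)=\Omega_{R/\Lambda}\otimes R/\mathfrak m .$$
After multiplying them by units, we may assume their images in $R/\mathfrak p$ lie in $B$. Let $m_1,\dots,m_l$ generate $B$ over $\Lambda_0[u]$, and write $w_im_j=\sum_k c_{ijk}(u)m_k$. Choose $N\ge2$ greater than all $\deg c_{ijk}$, and put
$$y_i=w_i+u_i^N,\qquad P=\Lambda[y_1,\dots,y_e].$$
By the Jacobian criterion, $P$ is a polynomial ring, $P\to R$ is flat, and $\Omega_{R/P}$ is free of rank $n-e$.

In $B$ we have $u_i^Nm_j=y_im_j-\sum_kc_{ijk}(u)m_k$. By induction on degree, $B$ is spanned over $P$ by the elements $u^\alpha m_j$ with all $\alpha_i<N$. So $B$ is finite over $P$. By transcendence degree, the kernel of $P\to B$ is $0$ in case (i) and $pP$ in case (ii).

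*The diagonal.* The ring $C=R\otimes_PB$ is finite over $R$, hence semilocal. Let $D$ be the kernel of the multiplication map $C\to R/\mathfrak p$. Since $R/\mathfrak p$ is a localization of $B$,
$$D/D^2\cong\Omega_{R/P}\otimes_RR/\mathfrak p .$$
So $D$ is generated by $n-e$ elements at the maximal ideal containing it, and by one element at the other maximal ideals. As $C$ is semilocal, $D$ is generated by $n-e$ elements.

In case (i), put $T=B$. In case (ii), take $T$ and $z$ from Lemma 5. Let $C'=R\otimes_PT$, and let $D'$ be the kernel of $C'\to C\to R/\mathfrak p$. Then $D'$ is a prime over $\mathfrak p$. It is the radical of an ideal with $h$ generators: take lifts of the generators of $D$, together with $z$ in case (ii).

The $P$-module $T$ embeds in a free module, so $C'$ is torsion-free over $R$. A minimal prime $\mathfrak Q\subseteq D'$ of $C'$ therefore contracts to $0$ in $R$. Embed $C'/\mathfrak Q$ in $R^+$. By lying-over, the images of the $h$ generators have the required property.

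**Step 2.** *The general case.*

The map $\Lambda\to R$ is flat with geometrically regular fibres. By Popescu's theorem [P], $R$ is a filtered colimit of smooth $\Lambda$-algebras.

Choose generators $f_1,\dots,f_m$ of $\mathfrak p$ such that $f_1,\dots,f_h$ generate $\mathfrak pR_{\mathfrak p}$. Choose $g\notin\mathfrak p$ with $gf_j\in(f_1,\dots,f_h)$ for all $j$. These elements and relations lift to a smooth $\Lambda$-algebra $A$ mapping to $R$. Localize $A$ at a maximal ideal containing the contraction of $\mathfrak m$. This gives a ring $O$ as in Step 1 and a map $O\to R$.

Let $\mathfrak p_0\subset O$ be the contraction of $\mathfrak p$, and let $\mathfrak p_1\subseteq\mathfrak p_0$ be a minimal prime of $(f_1,\dots,f_h)O$. Then $\operatorname{ht}\mathfrak p_1\le h$. Since $g\notin\mathfrak p_1$, all the $f_j$ lie in $\mathfrak p_1$. Step 1 gives $z_1,\dots,z_h\in O^+$ with $\sqrt{(z)O^+}\cap O=\mathfrak p_1$; we pad with zeros if necessary.

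Extend $O\to R$ to $\psi:O^+\to R^+$, and let $\mathfrak P$ be a prime of $R^+$ over $\mathfrak p$. By lying-over, some prime of $O^+$ over $\mathfrak p_0$ contains all the $z_i$. After conjugating the $z_i$ by one element of $\operatorname{Aut}_O(O^+)$, we may assume this prime is $\psi^{-1}\mathfrak P$. Then
$$\mathfrak p\subseteq\sqrt{(\psi z_1,\dots,\psi z_h)R^+}\subseteq\mathfrak P,$$
as required. ∎

## 4. Proofs of Theorems A and B and the Corollary

*Proof of Theorem B.* Write $I,J$ also for their preimages in $R$, and let $W=W(I,J)\subseteq\operatorname{Spec}R$. By (3), the corresponding set for $A$ is $W\cap\operatorname{Spec}A$. By hypothesis, each of its minimal elements $\mathfrak p$ has height at most $b$ in $R$.

Fix such a $\mathfrak p$, and take $z_1,\dots,z_b\in R^+$ from Proposition 4, padded with zeros. Let $G=\operatorname{Aut}_R(R^+)$. Let $S_{\mathfrak p}\subset R^+$ be the finite $R$-algebra generated by all conjugates of the $z_i$, and let $\pi:\operatorname{Spec}S_{\mathfrak p}\to\operatorname{Spec}R$. Consider the finite union
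$$U'_{\mathfrak p}=\bigcup_{\sigma\in G}W\big((\sigma z_1,\dots,\sigma z_b),\,JS_{\mathfrak p}\big).$$
It is $G$-stable, and $G$ is transitive on the fibres of $\pi$. Hence $U'_{\mathfrak p}=\pi^{-1}U_{\mathfrak p}$, where $U_{\mathfrak p}=\pi(U'_{\mathfrak p})$. By going-up, $U_{\mathfrak p}$ is closed under specialization. Moreover,
$$V(\mathfrak p)\subseteq U_{\mathfrak p}\subseteq W.\tag{5}$$
The first inclusion holds because some prime over $\mathfrak p$ contains the $z_i$. The second follows from (2) and (3), since $I\subseteq\sqrt{\mathfrak p+J}$ and $\mathfrak p\subseteq\sqrt{(\sigma z)S_{\mathfrak p}}$.

Let $\bar A=A/\operatorname{Ann}M$. By (5), $W\cap\operatorname{Spec}\bar A$ is the directed union of the sets
$$U=(U_{\mathfrak p_1}\cup\dots\cup U_{\mathfrak p_n})\cap\operatorname{Spec}\bar A .$$
Put $q=\lfloor(s-1)/b\rfloor$. It suffices to show that each such $U$ has $\operatorname{cd}U\le s-q$ over $\bar A$.

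The ring $A'=\bar A\otimes_RS_{\mathfrak p_1}\otimes_R\dots\otimes_RS_{\mathfrak p_n}$ is finite over $\bar A$, and the map on spectra is surjective. So $A'$ is semilocal and $\dim A'/JA'=s$. By (3), the preimage of $U$ is a finite union of sets $W(\mathfrak z,JA')$, where each $\mathfrak z$ has $b$ generators.

By (2) and Lemma 1, an intersection of $k$ of these sets has $\operatorname{cd}\le\min(kb,s)$. We claim that
$$\min(kb,s)\le(s-q)+k-1 .$$
For $k\ge q+1$, the right side is at least $s$. For $k\le q$, we have $kb-k+1\le q(b-1)+1\le s-q$. (Similar counts occur in Lyubeznik's work [L1, L2].) Lemmas 3 and 2 now give $\operatorname{cd}U\le s-q$. ∎

*Proof of Theorem A.* Put $\beta=\beta(I,J)$. By (4), $\beta\le r$, and $H^r_{I,J}(R)\ne0$ if $\beta=r$.

Suppose $\beta<r$. If $\beta=0$, then $W(I,J)=\operatorname{Spec}R$, and all higher cohomology vanishes. Otherwise $\lfloor(r-1)/\beta\rfloor\ge1$, and Theorem B applies with $M=A=R$ and $b=\beta$. ∎

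*Proof of the Corollary.* Put $W=W(I,J)$, and note that $\dim R/J\le d-1$.

Suppose $H^{d-1}_{I,J}(R)=0$. Then $\beta(I,J)\le d-2$ by (4). Below each minimal prime of $I+J$, choose a minimal element of $W$. The intersection $\mathfrak a$ of the chosen primes has the required properties.

Conversely, suppose $\mathfrak a$ exists, so that $W=W(\mathfrak a,J)$. We may assume $\dim R/J=d-1$. By Theorem A, we must show that no $\mathfrak q\in W$ of height $d-1$ is minimal in $W$.

If $\mathfrak q\supseteq J$, then $\mathfrak q\supseteq\mathfrak a$. So $\mathfrak q$ properly contains a minimal prime of $\mathfrak a$, and that prime lies in $W$.

Otherwise $\mathfrak q+J$ is $\mathfrak m$-primary. Apply Proposition 4 to a minimal prime of $\mathfrak a$, of height $h\le d-2$. The domain $S=R[z_1,\dots,z_h]$ is local because $R$ is Henselian, and the $z_i$ lie in its maximal ideal. Let $\mathfrak q'$ be a prime of $S$ over $\mathfrak q$. Then $z_i^N-j_i\in\mathfrak q'$ for some $N\geq1$ and $j_i\in JS$.

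Let $\mathfrak p'\subseteq\mathfrak q'$ be minimal over these $h$ elements. It lies in $W((z),JS)$, so $\mathfrak p'\cap R\in W$ by (2) and (3). By going-down, $\operatorname{ht}(\mathfrak p'\cap R)\le h$. Hence $\mathfrak p'\cap R\subsetneq\mathfrak q$. ∎

## 5. Ramified rings: proof of Theorem C

A *big Cohen–Macaulay algebra* over a local ring is an algebra $B$ with $B\neq\mathfrak mB$ on which every system of parameters is a regular sequence. We write $\mathbb W$ for Witt vectors. We use two published results.

**(BCM)** A local map $D\to D'$ of complete local domains extends to a map $B\to B'$ of big Cohen–Macaulay algebras over $D$ and $D'$ [HH, A]. If $D$ has mixed characteristic, $B'$ can be taken to be a perfectoid $D'^+$-algebra, where perfect rings count as perfectoid [A, Theorem 1.2.1].

**(Lift)** Let $R$ be a complete regular local ring of mixed characteristic with perfect residue field $k$. Write $R=S/(g)$, where $S=\mathbb W(k)[[x_1,\dots,x_d]]$ and $g\in p+(x)S$. Let $B$ be a perfectoid $R^+$-algebra. Then $S\to B$ lifts along Fontaine's surjection $\mathbb W(B^\flat)\to B$ to a map $S\to\mathbb W(B^\flat)$ with $x_i\mapsto[x_i^\flat]$. Here $x_i^\flat$ is a compatible system of $p$-power roots of $x_i$. The image of $g$ is a nonzerodivisor that generates the kernel of Fontaine's map. This is the perfection of the prism $(S,(g))$; see [BS, Lemma 3.9, Theorem 3.10 and Remark 3.11].

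**Lemma 6.** *Let $R$ be regular local, and let $B$ be a big Cohen–Macaulay algebra over $R/\mathfrak p$. Then $B$ has flat dimension at most $h=\operatorname{ht}\mathfrak p$ over $R$.*

*Proof.* It suffices to show that $\operatorname{Tor}_i^R(\kappa(\mathfrak q),B)=0$ for all $i>h$ and all primes $\mathfrak q$. We may assume $\mathfrak q\supseteq\mathfrak p$. This Tor is the Koszul homology of $B_{\mathfrak q}$ on $\operatorname{ht}\mathfrak q$ generators of $\mathfrak qR_{\mathfrak q}$. It vanishes for $i>h$ because $\mathfrak q$ contains a $B$-regular sequence of length $\operatorname{ht}\mathfrak q-h$. ∎

The next lemma takes the place of Proposition 4.

**Lemma 7.** *Let $R$ be as in (Lift), let $\mathfrak p$ be a prime, and let $n\ge1$. There is an $R$-module $N$ of flat dimension at most $\operatorname{ht}\mathfrak p$ that is killed by $\mathfrak p^n$ and surjects onto $R/\mathfrak m^n$.*

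*Proof.* Apply (BCM) to $R\to R/\mathfrak p$. This gives a big Cohen–Macaulay algebra $B$ over $R/\mathfrak p$ that is a perfectoid $R^+$-algebra. Define
$$\tau:S\to S[t_1,\dots,t_d]/(t)^n\to\mathbb W(B^\flat)[t]/(t)^n,\qquad x_i\mapsto x_i+t_i\mapsto[x_i^\flat]+t_i,$$
where the first map is Taylor expansion. Put
$$N=\mathbb W(B^\flat)[t]/\big((t)^n,\tau(g)\big).$$
This is an $R$-algebra through $\tau$.

Each quotient $(t)^j/(t)^{j+1}$, for $j<n$, is free over $\mathbb W(B^\flat)$. On it, $\tau(f)$ acts as $f$ for every $f\in S$. In particular, $\tau(g)$ acts injectively, with cokernel a direct sum of copies of the $R$-module $B$. So $N$ has a filtration of length $n$ whose quotients are such sums. Hence $\mathfrak p^nN=0$, and Lemma 6 bounds the flat dimension.

Choose a map from $B/\mathfrak mB$ to an algebraically closed field $\kappa$. The induced map $\mathbb W(B^\flat)\to\mathbb W(\kappa)$ kills every $[x_i^\flat]$. We obtain an $R$-algebra map
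$$N\to\mathbb W(\kappa)[t]/\big((t)^n,g(t)\big)=\mathbb W(\kappa)\otimes_{\mathbb W(k)}R/\mathfrak m^n .$$
The target is faithfully flat over the Artinian local ring $R/\mathfrak m^n$. It is therefore free, with $1$ as part of a basis. Projecting onto that basis element gives an $R$-linear map $N\to R/\mathfrak m^n$ with $1\mapsto1$. ∎

*Proof of Theorem C.* Put $\varphi(s)=s-\lfloor(s-1)/b\rfloor$, a nondecreasing function of $s\ge0$. Following Faltings' inductive scheme, we induct on $s$, over all regular local rings at once. For $s\le b$, Grothendieck's vanishing theorem suffices.

Let $s>b$ and $m>\varphi(s)$. Then $m>b$. We must show that $H=H^m_I(M)$ is zero.

Theorem B covers equal characteristic, so assume $R$ has mixed characteristic. Pass to a flat local extension that is complete, has perfect residue field, and has maximal ideal generated by $\mathfrak m$. This preserves the hypotheses and $s$, so we may assume $R$ is as in (Lift).

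*Small supports.* Let $0\le j\le b-1$, and let $\mathfrak q\in\operatorname{Supp}M$ have $\dim R/\mathfrak q>j$. Then $\dim M_{\mathfrak q}\le s-j-1$, and
$$\varphi(s-j-1)\le\varphi(s)-j<m-j .$$
By induction, $H^{m-j}_I(M)_{\mathfrak q}=0$. Thus
$$\dim\operatorname{Supp}H^{m-j}_I(M)\le j\qquad(0\le j\le b-1).\tag{6}$$

Let $C$ be the Čech complex computing $H^\bullet_I(M)$, and let $K=\tau^{>m-b}C$ be its canonical truncation. By (6), $H$ is $\mathfrak m$-torsion and $H^{j+1}_{\mathfrak m}(H^{m-j}_I(M))=0$ for $1\le j\le b-1$. Hence $H^{m+1}_{\mathfrak m}(\tau^{<m}K)=0$. It follows that $H^m_{\mathfrak m}(\tau^{\le m}K)\to H$ is onto, and so is $H^m_{\mathfrak m}(K)\to H$.

Let $\xi\in H$. It is then the image of $1$ under a morphism $R/\mathfrak m^n\to K[m]$ in the derived category, for some $n$. Apply Lemma 7 with this $n$ to a minimal prime of $I$. We obtain a morphism $N\to K[m]$ whose image on $H^0$ contains $\xi$. Here $N$ is killed by $I^n$ and has flat dimension at most $b$.

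*Vanishing of $\xi$.* For a bounded complex $L$, put
$$F^i(L)=\operatorname{Hom}_{D(R)}(N,L^{\vee\vee}[i])=H^{-i}(N\otimes^{\mathbf L}_RL^\vee)^\vee .$$
If $L$ has cohomology only in degrees at most $a$, then $F^i(L)=0$ for $i>a+b$.

An element $f\in I$ acts nilpotently on $N$ and invertibly on $M_f$, so $F^\bullet(M_f)=0$. Therefore $F^m(C)=F^m(M)$, which is zero since $m>b$. Also $F^{m+1}(\tau^{\le m-b}C)=0$. The truncation triangle gives $F^m(K)=0$.

So the composite $N\to K[m]\to K^{\vee\vee}[m]$ is zero. Since $H\to H^{\vee\vee}$ is injective, $\xi=0$. ∎

## 6. Proof of Theorem D

The next lemma adapts the Hochster–Huneke argument for the vanishing of maps of Tor [HH].

**Lemma 8.** *Let $R$ be a complete regular local ring, and let $\mathfrak p\subseteq\mathfrak b$ be primes with $R/\mathfrak b$ regular. For every module $L$ and every $i>\operatorname{ht}\mathfrak p$, the map $\operatorname{Ext}^i_R(R/\mathfrak b,L)\to\operatorname{Ext}^i_R(R/\mathfrak p,L)$ is zero.*

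*Proof.* Apply (BCM) to $R/\mathfrak p\to R/\mathfrak b$, obtaining $B\to B'$. Since $R/\mathfrak b$ is regular, $R/\mathfrak b\to B'$ is faithfully flat. Since $R/\mathfrak b$ is complete, this map splits as a map of modules. So $R/\mathfrak p\to R/\mathfrak b$ factors $R$-linearly through $B$.

By Lemma 6, $\operatorname{Tor}_i^R(R/\mathfrak p,L^\vee)\to\operatorname{Tor}_i^R(R/\mathfrak b,L^\vee)$ is zero. This map is the Matlis dual of the one in the statement. ∎

*Proof of Theorem D.* Put $W=W(I,J)$, $\beta=\beta(I,J)$ and $r=\dim R/J$. By (4), it suffices to show that every $\xi\in H^i_W(R)$ with $i>\beta$ is zero. We may assume $r\geq1$.

The map $A\to R/J$ is onto. So Lemma 1 gives nonunits $a_1,\dots,a_r\in A$ with $\sqrt{(a)+J}=\sqrt{I+J}$. Every ideal $\mathfrak a$ with $V(\mathfrak a)\subseteq W$ contains elements
$$x_l=a_l^N-j_l\qquad(1\le l\le r),$$
for some $N\ge1$ and $j_l\in J$. For any such elements, $V(x)\subseteq W$. Equal powers of the $x_l$ have the same form. Since local cohomology is a direct limit of Koszul cohomology, $\xi$ comes from the Koszul cohomology $H^i(x;R)$ for some such sequence $x$.

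The elements $a_l^N-t_l$, for $1\le l\le r$, are part of a regular system of parameters. They generate a prime $\mathfrak b\in W$. Choose $\mathfrak p\subseteq\mathfrak b$ minimal in $W$, so that $\operatorname{ht}\mathfrak p\le\beta$.

Let $\psi$ be the continuous $A$-algebra endomorphism of $R$ that sends $t_l$ to $j_l$ for $l\le r$ and fixes the other variables. Let $L$ be $R$ viewed as a module through $\psi$. Then
$$H^i(x;R)=\operatorname{Ext}^i_R(R/\mathfrak b,L),\qquad H^i_{\psi(\mathfrak p)R}(R)=H^i_{\mathfrak p}(L).$$
The natural map from the first module to the second factors through $\operatorname{Ext}^i_R(R/\mathfrak p,L)$. It is therefore zero by Lemma 8.

Finally, $\psi$ is congruent to the identity modulo $J$. So $\psi(\mathfrak p)R+J=\mathfrak p+J$, and hence $V(x)\subseteq V(\psi(\mathfrak p)R)\subseteq W$. Thus $\xi=0$. ∎

## 7. Examples

**1. Vanishing that fails for $J=0$.** Let $R=k[[x,y,u,v]]$ and $I=(x,y)\cap(u,v)$. By Mayer–Vietoris, $H^3_I(R)\cong H^4_{\mathfrak m}(R)\ne0$. By the Corollary, $H^3_{I,J}(R)=0$ for every nonzero proper ideal $J$.

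**2. Theorem A differs from the classical criterion on $R/J$.** Let $R=\mathbb C[x,y,z]_{(x,y,z)}$ and $J=(f)$, where $f$ defines a smooth plane cubic $E$ with a flex as origin. Let $I$ be the ideal of the line over a point $P\in E$. Here $r=2$, and $H^2_I(R/J)=0$ for every $P$ by the classical theorem. However,
$$H^2_{I,J}(R)=0\iff P\text{ is a torsion point}.$$

To see this, recall that $\operatorname{Cl}(R/J)=\operatorname{Pic}(E)/\mathbb Z[\mathcal O(1)]$. So $P$ is torsion exactly when $I=\sqrt{(f,g)}$ for some $g$. In that case Lemma 1(a) gives the vanishing. Otherwise no principal prime contained in $I$ lies in $W(I,J)$. Then $I$ is a minimal element of height $2$, and (4) gives the nonvanishing.

**3. Regularity is needed in Theorem A.** Let $R=k[[x,y,z]]/(xy)$, $I=(x,z)$ and $J=0$. Then $\beta(I,J)=1<2=r$. But $H^2_I(R)$ surjects onto $H^2_I(R/yR)\ne0$.
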